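\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\veps}{\varepsilon}
\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\CC{\mathbb C}
\def\EE{\mathbb E}
\def\Hp{\mathcal H^p}
\def\dimh{\dim_{\mathcal H}}
\def\dimp{\dim_{\mathcal P}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\title{Multifractal phenomena in Hardy spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the multifractal spectra of divergence on the critical line for the Hardy spaces $\mathcal H^p$ of Dirichlet series, $1\le p<\infty$. This answers a question of Bayart and Heurteaux. For $p\le2$ the spectrum is affine, as for Fourier series, although local embedding fails for $p<2$. For $p>2$ it has a phase transition, the Hausdorff and packing spectra separate, and every series converges outside a set of dimension at most an explicit sharp constant $\kappa_p<1$.
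\end{abstract}

\maketitle

\section{Introduction}

This paper grows out of two results on the boundary behavior of Dirichlet series. For $1\le p<\infty$, let $\Hp$ be the completion of the Dirichlet polynomials for the norm
$$\|f\|_p^p=\lim_{T\to\infty}\frac1T\int_0^T|f(it)|^p\,dt$$
(see \cite{Bay}). An element $g=\sum_m a_mm^{-s}$ of $\Hp$ converges for $\Re s>1/2$. On the critical line we consider the partial sums $S_ng(t)=\sum_{m\le n}a_mm^{-1/2+it}$ and, with the conventions of \cite{BH}, the divergence indices
$$\beta^-(t)=\limsup_{n\to\infty}\frac{\log|S_ng(t)|}{\log\log n},\qquad \beta^+(t)=\liminf_{n\to\infty}\frac{\log|S_ng(t)|}{\log\log n}.$$
Their level sets are
$$\mathcal E^\pm(\beta,g)=\{t\in\RR;\ \beta^\pm(t)\ge\beta\},\qquad E^\pm(\beta,g)=\{t\in\RR;\ \beta^\pm(t)=\beta\},$$
and $E(\beta,g)=E^-(\beta,g)\cap E^+(\beta,g)$.

\smallskip
\noindent{$\blacktriangleright$ \bf Multifractal divergence in $\mathcal H^2$.} A series in $\mathcal H^2$ converges almost everywhere on the critical line \cite{HS,KQ}. Bayart and Heurteaux \cite{BH} measured the sets on which it diverges at a given rate. Here $\dimh$ and $\dimp$ are the Hausdorff and packing dimensions, and \emph{quasi-all} refers to a residual set.

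\begin{thma}\
\begin{itemize}
\item[(i)] If $g\in\mathcal H^2$ and $0\le\beta\le1/2$, then $\dimh\mathcal E^-(\beta,g)$ and $\dimp\mathcal E^+(\beta,g)$ are at most $1-2\beta$.
\item[(ii)] Quasi-all $g\in\mathcal H^2$ satisfy $\dimh E^-(\beta,g)=1-2\beta$ for all such $\beta$.
\item[(iii)] Some $g\in\mathcal H^2$ satisfies $\dimh E(\beta,g)=\dimp E(\beta,g)=1-2\beta$ for all such $\beta$.
\end{itemize}
\end{thma}

They ended their paper by asking what happens in $\Hp$. For Fourier series in $L^p(\TT)$, the corresponding spectrum is $1-p\beta$ for every $p\ge1$ \cite{BH}.

\smallskip
\noindent{$\blacktriangleright$ \bf The local embedding problem.} The obstacle named in \cite{BH} was the inequality
\begin{equation}\label{eq:emb}
\int_0^1|f(1/2+it)|^p\,dt\le C\|f\|_p^p .
\end{equation}
Its range of validity is now known. The case $p=2$ is classical \cite{HLS}, the case $p<2$ is due to Harper \cite{Har}, and the case $p>2$ was recently settled by Chen, Fang, Guo, Hou, Shao and Zhou \cite{CFG}.

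\begin{thmb}
Inequality \eqref{eq:emb} holds for all Dirichlet polynomials if and only if $p\ge2$.
\end{thmb}

\smallskip
\noindent$\blacktriangleright$ These two theorems suggest that the spectrum of $\Hp$ should be $1-p\beta$ for $p\ge2$, and possibly larger for $p<2$. We shall see that the formula $1-p\beta$ holds for all $\beta$ exactly when $p\le2$.

For $p\le2$, put $\kappa_p=1$ and $D_p(\beta)=1-p\beta$. For $p>2$, put
$$y_p=\frac{\log(p/2)}{p/2-1}\in(0,1),\qquad \kappa_p=y_pe^{1-y_p}\in(0,1).$$
If $(1-y_p)/p\le\beta\le1/p$, we keep $D_p(\beta)=1-p\beta$. If $0\le\beta\le(1-y_p)/p$, we let $D_p(\beta)$ be the unique $\alpha\in[y_p,\kappa_p]$ such that
$$p\beta=\frac{\alpha}{y_p}\log\frac{\kappa_p}{\alpha}.$$
On this second range $D_p$ is strictly concave, and it lies below its tangent $1-p\beta$. In all cases $D_p$ is continuous and decreasing, and $D_p(0)=\kappa_p$. Finally, for $0<\beta\le1/p$, let
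$$\Delta_p(\beta)=\max_{\beta\le b\le1/p}\ \frac{D_p(b)+\kappa_p(b/\beta-1)}{1+\kappa_p(b/\beta-1)}.$$

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$, and let $\beta$ range over $(0,1/p]$.
\begin{itemize}
\item[(i)] For all $g\in\Hp$ and all $\beta$,
$$\dimh\mathcal E^-(\beta,g)\le D_p(\beta),\quad \dimp E(\beta,g)\le D_p(\beta),\quad \dimp\mathcal E^+(\beta,g)\le\Delta_p(\beta).$$
\item[(ii)] Quasi-all $g\in\Hp$ satisfy $\dimh E^-(\beta,g)=D_p(\beta)$ for all $\beta$.
\item[(iii)] Some $g\in\Hp$ satisfies $\dimh E(\beta,g)=\dimp E(\beta,g)=D_p(\beta)$ for all $\beta$.
\item[(iv)] For each $\beta$, some $g\in\Hp$ satisfies $\dimp E^+(\beta,g)=\Delta_p(\beta)$.
\end{itemize}
\end{theorem}

One has $D_p(\beta)\le\Delta_p(\beta)\le1-p\beta$, so the two spectra agree wherever $D_p$ is affine. For $p>2$ they separate: as $\beta\to0$, $\Delta_p(\beta)$ tends to $1$ while $D_p(\beta)$ tends to $\kappa_p$. In every example treated in \cite{BH}, the Hausdorff and packing spectra coincide.

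The level $\beta=0$ contains the points of convergence and is of a different nature. There we obtain a strengthening of almost everywhere convergence.

\begin{theorem}\label{thm:conv}
Let $2<p<\infty$. For every $g\in\Hp$, the set of $t$ such that $(S_ng(t))_n$ diverges has Hausdorff dimension at most $\kappa_p$. Equality holds for quasi-all $g\in\Hp$.
\end{theorem}

For instance $\kappa_4=\frac e2\log2=0.942\ldots$, and $\kappa_p\sim2e(\log p)/p$ as $p\to\infty$. For Fourier series in $L^p(\TT)$, the divergence set can have dimension $1$ for every $p$.

Theorem B is not used in the proofs. It is replaced by an inequality for plurisubharmonic functions (Lemma \ref{lem:jensen}), valid on both sides of $p=2$. For $p<2$ this inequality loses an arbitrarily small power of $\log n$, whereas the embeddings into Bergman spaces of \cite{BB} lose a fixed power. For $p>2$ we combine it with an $L^2$ estimate. These two estimates are saturated by integers with different numbers of prime factors, and the conflict between them produces the curved part of $D_p$.

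Several ideas come from elsewhere. Splitting according to the number of prime factors goes back to Erd\H os's work on the multiplication table \cite{Erd}. Euler products are viewed as multiplicative chaos in \cite{SW,Har}, and are compared with a branching random walk in \cite{CFG}. Our computations under a tilted measure, and our recursion for moments, are in the tradition of Kahane and Peyri\`ere \cite{KP}. The passage from one saturating function to a residual set follows \cite{BH}.

\medskip
Section \ref{sec:tools} contains the general estimates. The upper bounds on dimensions are proved in Section \ref{sec:upper}. Section \ref{sec:constr} builds series with prescribed growth on Cantor sets, and Section \ref{sec:end} completes the proofs.

\medskip
Throughout, $q$ denotes a prime number, and we usually drop the index in $D_p,\Delta_p,\kappa_p,y_p$. We write $A\ll B$ for $|A|\le CB$. Constants may depend on $p$, and on $\veps$ when it is present. For dimension theory we refer to \cite{Fal}.

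\section{The general estimates}\label{sec:tools}

\subsection{Classical facts}
Replacing $q^{-s}$ by a variable $z_q$ turns a Dirichlet polynomial $f=\sum a_mm^{-s}$ into a polynomial $F$. Then $\|f\|_p^p=\EE|F|^p$, where $\EE$ is integration against Haar measure on the torus \cite{Bay}. With $w_t=(q^{-1/2+it})_q$, we write
$$f[t]=F(w_t)=\sum_m a_mm^{-1/2+it}.$$
We shall use the following facts.
\begin{description}
\item[(F1)] Keeping only the terms having exactly $k$ prime factors in a given set of primes (with multiplicity) is a contraction of $\Hp$. If $\chi(x)=\int e^{ixv}\psi(v)\,dv$, then multiplying $a_m$ by $\chi(\log m)$ has norm at most $\|\psi\|_{L^1}$. Both statements follow by averaging rotations.
\item[(F2)] $|F(z)|\le\|f\|_1\prod_q(1-|z_q|^2)^{-1}$ in the polydisc \cite{CG}. Also $\sum|a_m|^2/d(m)\le\|f\|_1^2$, where $d$ is the divisor function \cite{Hel}.
\item[(F3)] $\sum_{q\le x}1/q=\log\log x+O(1/\log x)$ and $\sum_{q\le x}(\log q)^2/q\ll(\log x)^2$. By the prime number theorem,
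$$\sum_{x<q\le x'}q^{-1+iv}\ll\frac1{|v|\log x}\qquad(2\le x<x',\ 0<|v|\le1).$$
\end{description}

\subsection{The parameters}
Set
$$\phi(x)=x(1-\log x),\qquad \xi(\theta)=\frac{1-\theta}2+\frac\theta p,\qquad \Psi(\theta)=\frac12\Big(\frac2p\Big)^\theta .$$
Let $0\le b\le1/p$. If $p\le2$, put $c(b)=2/p$ and $\theta(b)=1$. If $p>2$, put
$$c(b)=\frac2p\max\Big(1,\frac{D(b)}y\Big).$$
This lies in $[2/p,1]$ because $py/2\ge1$, and we define $\theta(b)\in[0,1]$ by $c(b)=(2/p)^{\theta(b)}$. The function $b\mapsto\theta(b)$ is nondecreasing.

\begin{lemma}\label{lem:param}
With $\alpha=D(b)$, $c=c(b)$ and $\theta=\theta(b)$,
$$\alpha+pb=\phi(pc/2)\quad\text{and}\quad b+\alpha\,\xi(\theta)=\Psi(\theta).$$
If $p>2$, then also $\alpha+2b\le\phi(c)$, with equality when $\alpha\ge y$.
\end{lemma}

\begin{proof}
If $\theta=1$, both identities say that $\alpha+pb=1$. Otherwise $pc/2=\alpha/y$, and
$$\phi(\alpha/y)=\frac\alpha y\Big(y+\log\frac\kappa\alpha\Big)=\alpha+pb.$$
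For $p>2$ we deduce
$$\phi(c)=\frac2p\,\phi(pc/2)+c\log\frac p2=\frac2p(\alpha+pb)+\Big(1-\frac2p\Big)\max(y,\alpha),$$
which gives the last assertion. Finally, when $\theta<1$,
$$b+\alpha\xi(\theta)=\frac\theta p\,\phi(pc/2)+\frac{1-\theta}2\,\phi(c)=\frac c2\Big(1-\log c-\theta\log\frac p2\Big)=\frac c2.\qedhere$$
\end{proof}

\subsection{A quadratic estimate}
\begin{lemma}\label{lem:l2}
Let $\varrho$ be completely multiplicative with $0\le\varrho\le1$, and let $j\ge5$. Suppose that $b_m=0$ unless $e^j/16\le\log m\le e^{j+1}$. Then, on every interval $J$ of length $1$,
$$\int_J\Big|\sum_mb_m\sqrt{\varrho(m)}\,m^{-1/2+it}\Big|^2dt\ll e^{-j}\exp\Big(\sum_{\log q\le e^{j+1}}\frac{\varrho(q)}q\Big)\sum_m|b_m|^2 .$$
\end{lemma}

\begin{proof}
Majorize $\mathbf 1_J$ by an integrable function whose Fourier transform is supported in $[-1,1]$. This bounds the integral by a constant times
$$\sum_k\Big(\sum_{k\le\log m<k+1}|b_m|\sqrt{\varrho(m)/m}\Big)^2.$$
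Apply the Cauchy--Schwarz inequality, and then the bound
$$\sum_{m\le x}\varrho(m)\ll\frac x{\log x}\exp\Big(\sum_{q\le x}\frac{\varrho(q)}q\Big)$$
from \cite[Theorem 01]{HT}.
\end{proof}

\subsection{A substitute for local embedding}
\begin{lemma}\label{lem:jensen}
Let $\Lambda\ge1$ and $\veps>0$. Let $u\ge1$ be an integer and $\mathcal P=\{q;\ \log q\le e^u\}$. Let $(\lambda_q)_{q\in\mathcal P}$ satisfy $1\le\lambda_q^2\le\min(\Lambda,q/2)$ and be constant on each of at most three intervals partitioning $\mathcal P$. Put $V=\sum_{\mathcal P}\lambda_q^2/q$ and $b_t=(\lambda_qq^{-1/2+it})_{q\in\mathcal P}$. Then, for every continuous plurisubharmonic $U\ge0$ on $\CC^{\mathcal P}$ and every interval $J$ of length $1$,
$$\int_JU(b_t)\,dt\le C(\Lambda,\veps)\,e^{V-u+\veps u}\ \EE U .$$
\end{lemma}

\begin{proof}
Let $\Phi_t$ act on the coordinate $q$ by $\zeta\mapsto(b_{t,q}+\zeta)/(1+\overline{b_{t,q}}\zeta)$. It carries Haar measure to the measure with density
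$$P_t(z)=\prod_{q}\frac{1-|b_{t,q}|^2}{|1-\overline{b_{t,q}}z_q|^2}.$$
Put $Z=\int_JP_{t'}\,dt'$. We claim that, for some $B\ll e^{V-u+\veps u}$ and every $t\in J$, the set
$$G_t=\big\{\zeta\in\TT^{\mathcal P};\ Z(\Phi_t(e^{i\vartheta}\zeta))\le B\text{ for all }\vartheta\in\RR\big\}$$
has measure at least $1/2$.

Assume this. The function $\mu\mapsto U(\Phi_t(\mu\zeta))$ is subharmonic near the closed unit disc, and $G_t$ is invariant under $\zeta\mapsto e^{i\vartheta}\zeta$. Therefore
$$U(b_t)\le2\,\EE\big[\mathbf 1_{G_t}\,U\circ\Phi_t\big]\le2\,\EE\big[U\,\mathbf 1_{\{Z\le B\}}P_t\big].$$
Integrating in $t$ gives $\int_JU(b_t)\,dt\le2B\,\EE U$, as required.

We now prove the claim. Fix $t$, and write $b=b_t$ and $b'=b_{t'}$. Expand to second order in each coordinate. The remainders are $O(q^{-3/2})$, so
$$\log P_{t'}(\Phi_t(\zeta))=-V+2\Re\sum_q\overline{b'_q}b_q+2\Re X_{t'}+\Re Q_{t'}+O(1),$$
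where
$$X_{t'}=\sum_q\overline{b'_q}\zeta_q,\qquad Q_{t'}=\sum_q\big(\overline{b'_q}^2-2\overline{b'_qb_q}\big)\zeta_q^2.$$
The moduli of $X_{t'}$ and $Q_{t'}$ do not change when $\zeta$ is replaced by $e^{i\vartheta}\zeta$.

For $1\le k\le u$, let $V_k$ and $X^{(k)}$ be the parts of the sums $V$ and $X_t$ with $\log q\le e^k$. Split $J$ into the sets $J_k=\{t';\ e^{-k}<|t-t'|\le e^{1-k}\}$, $k<u$, and $J_u=\{t';\ |t-t'|\le e^{1-u}\}$. For $t'\in J_k$, put $Y_{t'}=X_{t'}-X^{(k)}$. Then (F3) gives
$$\Re\sum_q\overline{b'_q}b_q\le V_k+O(1),\qquad \EE|Y_{t'}|^2\le V-V_k+O(1),\qquad \EE|Q_{t'}|^2\ll1.$$
In particular,
\begin{equation}\label{eq:Z}
\sup_\vartheta Z(\Phi_t(e^{i\vartheta}\zeta))\ll e^{2\max_k|X^{(k)}|}\sum_{k=1}^u\int_{J_k}e^{2V_k-V}e^{2|Y_{t'}|+|Q_{t'}|}\,dt' .
\end{equation}

A linear form $Y$ in independent uniform variables on $\TT$ satisfies $\EE e^{\Re Y}\le e^{\EE|Y|^2/4}$. Also, $|Y|\le(1+\eta)\max\Re(e^{i\vartheta}Y)$, where the maximum is over $O_\eta(1)$ angles. Hence, for $x>0$,
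$$\EE e^{x|Y|}\le C_\eta\exp\big((1+\eta)^2x^2\,\EE|Y|^2/4\big).$$
We apply this to $Y_{t'}$ and to $Q_{t'}$. Since $V\ll u$, H\"older's inequality gives
$$\EE e^{2|Y_{t'}|+|Q_{t'}|}\ll e^{V-V_k+\veps u/3}.$$
Because $\lambda_q\ge1$, we have $V_k-k\le V-u+O(1)$. The sum in \eqref{eq:Z} therefore has expectation $\ll ue^{V-u+\veps u/3}$. By Kolmogorov's inequality, $\max_k|X^{(k)}|\le2\sqrt V$ with probability at least $3/4$. Markov's inequality now proves the claim.
\end{proof}

\section{Upper bounds for the dimensions}\label{sec:upper}

Fix $g=\sum a_mm^{-s}\in\Hp$. Vertical translations are isometries of $\Hp$, so we only consider $t\in[0,1]$. For an integer $j\ge1$, put
$$M_j(t)=\max_{\log n\le e^j}\Big|\sum_{e^{j-1}<\log m\le\log n}a_mm^{-1/2+it}\Big|.$$
Let $\mathcal L_j(h)$ be the closed $e^{-j}$-neighborhood of $\{t\in[0,1];\ M_j(t)\ge e^h\}$. Let $\mathcal I_j$ be the grid of intervals $[ke^{-j},(k+1)e^{-j})$, $k\in\mathbb Z$.

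\subsection{Large values at two scales}
One scale is enough for Hausdorff dimension. The second scale is needed for $\Delta_p$.

\begin{proposition}\label{prop:large}
Let $\veps>0$ and let $j$ be large enough. Let $l\le j$ be an integer with $e^l\ge p$, and let $h\ge-j/2$. Let $0\le\theta_1\le\theta_0\le1$, with $\theta_0=\theta_1=1$ if $p\le2$. Suppose that $N_0$ intervals of $\mathcal I_l$ each meet $\mathcal L_j(h)$ in measure at least $N_1e^{-j}$, where $N_1\ge1$. Then
$$e^hN_0^{\xi(\theta_0)}N_1^{\xi(\theta_1)}\le\exp\big(l\Psi(\theta_0)+(j-l)\Psi(\theta_1)+\veps j\big).$$
\end{proposition}

\begin{proof}
Put $R=e^j$. In this proof, $A\lesssim B$ means that $A\ll e^{\veps j}B$ for every $\veps>0$. Since $N_1\le e^{j-l}$, replacing $\theta_1$ by $\theta_0$ changes each side of the conclusion by a factor $e^{O(j-l)}$. So when $\theta_1<\theta_0$, we may assume that $l\le(1-\delta)j$ for a fixed small $\delta>0$.

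\emph{Step 1: a majorant.} Let $\chi$ be smooth, supported in $[1/8,e]$ and equal to $1$ on $[1/4,2]$. Put $f=\sum a_m\chi(\log m/R)m^{-s}$. By (F1), $\|f\|_p\ll1$.

In the sums defining $M_j$, replace the sharp cutoff in $\log m$ by a trapezoid whose sloping sides have width $R^{-3}$. By (F2), the Cauchy--Schwarz inequality and Dirichlet's estimate for $\sum_{m\le x}d(m)$, the error is
$$\ll\sup_{R/4\le x\le2R}\Big(\sum_{|\log m-x|\le R^{-3}}\frac{d(m)}m\Big)^{1/2}\ll\frac1R.$$
The Fourier transforms of these trapezoids are all dominated by
$$K(v)=\min\big(R,\ |v|^{-1},\ R^3v^{-2}\big),\qquad\text{and}\qquad\int K\ll j.$$
Hence $M_j\ll|f[\cdot]|*K+1/R$.

\emph{Step 2: splitting.} Let $f_k$ be the part of $f$ supported on the integers with exactly $k$ prime factors. Apply (F2) at the point $\frac65w_t$. This gives $|f_k[t]|\ll(5/6)^ke^{1.44j}$, so the terms with $k>20j$ contribute $O(1/R)$ to the majorant.

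Call a prime \emph{small} if $q<p$, \emph{medium} if $q\ge p$ and $\log q\le e^l$, and \emph{large} if $\log q>e^l$. Split the remaining terms according to their numbers of small, medium and large prime factors. This gives $O(j^3)$ pieces, each of norm $O(1)$ by (F1).

We have $K(v+v')\ll K(v)$ for $|v'|\le1/R$. So at every point of $\mathcal L_j(h)$, some piece $\varphi$ satisfies $|\varphi[\cdot]|*K\gg j^{-3}e^h$. By the pigeonhole principle, one and the same piece satisfies this on a set of measure $\gg j^{-3}N_1e^{-j}$ in each of $\gg j^{-3}N_0$ intervals of $\mathcal I_l$. Fix that piece. Let $F$ be the associated polynomial, and let $k_0$ and $k_1$ be its degrees in the medium and in the large primes.

\emph{Step 3: three estimates.} Put $u_0=l$ and $u_1=j-l$. For $\iota=0,1$, let
$$\rho_\iota=(2/p)^{\theta_\iota/2},\quad \sigma_\iota=(p/2)^{(1-\theta_\iota)/2},\quad X_\iota=\rho_\iota^{-k_\iota}e^{u_\iota\Psi(\theta_\iota)},\quad Y_\iota=\sigma_\iota^{-k_\iota}e^{u_\iota\Psi(\theta_\iota)}.$$
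Note that $\rho_\iota^2/2=\sigma_\iota^2/p=\Psi(\theta_\iota)$, and that
\begin{equation}\label{eq:cancel}
X_\iota^{1-\theta_\iota}Y_\iota^{\theta_\iota}=e^{u_\iota\Psi(\theta_\iota)}.
\end{equation}
We claim that, uniformly over intervals $J$ of length $1$,
\begin{align}
\|\varphi[\cdot]\|_{L^p(J)}&\lesssim e^{-j/p}\,Y_0Y_1,\label{eq:one}\\
\|\varphi[\cdot]\|_{L^2(J)}&\lesssim e^{-j/2}X_0X_1&&\text{if }p>2,\label{eq:two}\\
\Big(\int_J\|\varphi[\cdot]\|^p_{L^2([x,x+2e^{-l}])}\,dx\Big)^{1/p}&\lesssim e^{-l/p-j/2}\,Y_0X_1&&\text{if }\theta_1<\theta_0.\label{eq:three}
\end{align}

For \eqref{eq:one}, apply Lemma \ref{lem:jensen} to $U=|F|^p$ with $u=j+1$. Take $\lambda_q=1,\sigma_0,\sigma_1$ on the small, medium and large primes respectively, and use $F(b_t)=\sigma_0^{k_0}\sigma_1^{k_1}F(w_t)$.

For \eqref{eq:two}, apply Lemma \ref{lem:l2} with $\varrho(q)=1,\rho_0^2,\rho_1^2$ on the same three classes, and use $\|\varphi\|_2\le\|\varphi\|_p$.

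For \eqref{eq:three}, write $z=(z',z'')$, where $z''$ collects the large primes, and put $\Gamma(x,t)=F(w'_x,w''_t)$. As a function of $x$, $\Gamma$ has its frequencies in $[0,20je^l]$. Reproducing it with a dilate of a fixed Schwartz function gives, for $|t-x|\le2e^{-l}$,
\begin{equation}\label{eq:repro}
|\varphi[t]|=|\Gamma(t,t)|\ll j\int_\RR|\Gamma(x+v,t)|\,\frac{e^l\,dv}{(1+e^l|v|)^2}.
\end{equation}
As a function of $t$, $\Gamma$ has its frequencies above $R/8-20je^l\ge R/16$, because $l\le(1-\delta)j$. Apply Lemma \ref{lem:l2} with $\varrho(q)=\rho_1^2$ on the large primes and $\varrho(q)=0$ on the others. On every interval of length $1$ we get
$$\|\Gamma(x,\cdot)\|_{L^2}\ll e^{-j/2}X_1\,\mathcal N(w'_x),\qquad\text{where}\quad\mathcal N(z')=\big(\EE_{z''}|F(z',z'')|^2\big)^{1/2}.$$
The function $\mathcal N^p$ is plurisubharmonic, and $\EE\mathcal N^p\le\EE|F|^p$ since $p>2$. Moreover $\mathcal N$ is homogeneous of degree $k_0$ in the medium primes. Lemma \ref{lem:jensen} with $u=l$ therefore shows that $x\mapsto\mathcal N(w'_x)$ has $L^p$-norm $\lesssim e^{-l/p}Y_0$ on every interval of length $1$. Minkowski's inequality in \eqref{eq:repro} gives \eqref{eq:three}.

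\emph{Step 4: conclusion.} The three estimates are uniform in $J$. By Minkowski's inequality they also hold for $|\varphi[\cdot]|*K$. Comparing with Step 2, we obtain respectively
$$e^h(N_0N_1)^{1/p}\lesssim Y_0Y_1,\qquad e^h(N_0N_1)^{1/2}\lesssim X_0X_1,\qquad e^hN_0^{1/p}N_1^{1/2}\lesssim Y_0X_1.$$
Raise these to the powers $\theta_1$, $1-\theta_0$ and $\theta_0-\theta_1$, and multiply. An inequality that is unavailable occurs with the power zero. By \eqref{eq:cancel}, the degrees $k_0$ and $k_1$ disappear, and the proposition follows.
\end{proof}

For $-1/2\le b<0$ we set $D(b)=\kappa+p|b|$.

\begin{corollary}\label{cor:one}
Let $\veps>0$ and let $j$ be large enough. Then $M_j\le e^{j(1/p+\veps)}$ on $[0,1]$. For $-1/2\le b\le1/p$, the set $\{t\in[0,1];\ M_j(t)\ge e^{bj}\}$ meets at most $e^{j(D(b)+\veps)}$ intervals of $\mathcal I_j$.
\end{corollary}

\begin{proof}
Take $l=j$ and $N_1=1$. For the first assertion, choose $\theta_0=\theta_1=1$. For the second, choose $\theta_0=\theta_1=\theta(\max(b,0))$, and use Lemma \ref{lem:param} together with $\xi(\theta_0)\ge1/p$.
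\end{proof}

\subsection{Hausdorff dimension}\label{sec:haus}
By Corollary \ref{cor:one}, $\beta^-\le1/p$ everywhere. Also, the set of $t$ such that $M_j(t)\ge e^{bj}$ for infinitely many $j$ has Hausdorff dimension at most $D(b)$.

If $0<b<\beta$, this set contains $\mathcal E^-(\beta,g)\cap[0,1]$. Letting $b\to\beta$, we get $\dimh\mathcal E^-(\beta,g)\le D(\beta)$.

If $b<0$, the series converges outside this set. Letting $b\to0$, we get the upper bound in Theorem \ref{thm:conv}.

\subsection{Packing dimension}
We first treat $E(\beta,g)$. Let $\eta>0$ be small and put $\veps=\eta\beta/4$. Let $t\in E(\beta,g)$, and let $u$ be large. Compare the partial sums at $\log n\approx e^u$ and at $\log n\approx e^{\lfloor(1-\eta)u\rfloor}$. Their difference is at least $ue^{(\beta-2\veps)u}$ in modulus. Hence $M_j(t)\ge e^{(\beta-2\veps)j}$ for some $j\in[(1-\eta)u,u]$.

By Corollary \ref{cor:one}, the points for which this holds for all $u\ge u_*$ form a set of upper box dimension at most $D(\beta-2\veps)+\eta$. Taking the union over $u_*$ and letting $\eta\to0$, we get $\dimp E(\beta,g)\le D(\beta)$.

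\smallskip
We now treat $\mathcal E^+(\beta,g)$. Fix $0<\beta'<\beta$. The set $\mathcal E^+(\beta,g)\cap[0,1]$ is covered by countably many sets of the form
$$G=\Big\{t\in[0,1];\ \max_{l\le u}M_l(t)\ge e^{\beta'u}\text{ for all }u\ge u_*\Big\}.$$
Since $\Delta$ is continuous, it suffices to show that $G$ has upper box dimension at most $\Delta(\beta')$.

Let $u$ be large and $t\in G$. Let $k\ge u$ be the largest integer such that $M_l(t)\ge e^{\beta'k}$ for some $l\le u$, and fix such an $l$. By the definition of $G$, there is $j\in(u,k+1]$ with $M_j(t)\ge e^{\beta'(k+1)}$. Corollary \ref{cor:one} gives $\beta'k\le l(1/p+\veps)$. So $k$, $l$ and $j$ are all comparable to $u$, and there are $O(u^3)$ possible triples.

Fix one triple, and let $G'$ be the corresponding part of $G$. Put
$$b=\min(\beta'k/l,\,1/p)\in[\beta',1/p],\qquad x=\kappa(b/\beta'-1).$$
On $G'$, both $M_l$ and $M_j$ are at least $e^{bl}$. Moreover $\kappa(j-l)\le lx+O(\veps u)$.

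Sort the intervals $I\in\mathcal I_l$ that meet $G'$ into $O(u)$ groups. In each group, $N_1e^{-j}\le|I\cap\mathcal L_j(bl)|<2N_1e^{-j}$ for some $N_1\ge1$. Consider a group of $N_0$ intervals. Corollary \ref{cor:one} gives
\begin{equation}\label{eq:N0}
N_0\le e^{lD(b)+\veps u}.
\end{equation}
Apply Proposition \ref{prop:large} with $\theta_0=\theta(b)$ and $\theta_1=\theta(0)$, and write $\xi_\iota=\xi(\theta_\iota)$. By Lemma \ref{lem:param},
$$N_0^{\xi_0}N_1^{\xi_1}\le\exp\big(lD(b)\xi_0+(j-l)\kappa\xi_1+O(\veps u)\big).$$
Since $\xi_0\le\xi_1$, we may multiply by \eqref{eq:N0} raised to the power $\xi_1-\xi_0$. This gives
$$N_0N_1\le e^{lD(b)+lx+O(\veps u)}.$$

The part of $G'$ lying in this group is covered by $O(N_0\min(e^{u-l},N_1))$ intervals of length $e^{-u}$. The logarithm of this number is at most
$$lD(b)+\min(u-l,\,lx)+O(\veps u)\le u\,\frac{D(b)+x}{1+x}+O(\veps u).$$
The last inequality holds because $0\le D(b)\le1$, so that the ratio to $u$ is largest at $u=l(1+x)$. The right-hand side is at most $u\Delta(\beta')+O(\veps u)$. This completes the proof of Theorem \ref{thm:main}(i).

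\section{Series with prescribed growth}\label{sec:constr}

We now build series whose partial sums can be followed for every $n$ at every point of a family of Cantor sets. Let $j_0$ be a large integer depending only on $p$. Put $\tau_j=1+2+\dots+j$.

\begin{definition}
A \emph{profile} is a sequence $(\alpha_j,c_j,\gamma_j)_{j>j_0}$, with $0\le\alpha_j\le1$, $2/p\le c_j\le2$ and $|\gamma_j|\le1$, such that for all $j$:
\begin{description}
\item[(P1)] $\alpha_j+\gamma_j\le1$;
\item[(P2)] $\sum_{j_0<l\le j}l\,\big(\alpha_l+p\gamma_l-\phi(pc_l/2)\big)\le0$;
\item[(P3)] if $p>2$, then $\alpha_j+2\gamma_j\le\phi(c_j)$.
\end{description}
A \emph{family of profiles} assigns a profile to each binary sequence $\omega=(\omega_j)_{j>j_0}$, in such a way that the $j$-th term depends only on $\omega_{j_0+1},\dots,\omega_j$. We write
$$A_j(\omega)=\sum_{j_0<l\le j}l\alpha_l,\qquad \Gamma_j(\omega)=\sum_{j_0<l\le j}l\gamma_l.$$
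\end{definition}

The numbers $\alpha_j$ govern the branching of the Cantor set, the $\gamma_j$ the growth of the partial sums, and the $c_j$ the number of prime factors. Put $R_j=j^{-3}e^{\tau_j}$.

\begin{proposition}\label{prop:constr}
Given a family of profiles, there are $g\in\Hp$ and disjoint compact sets $\mathcal K_\omega\subset[0,1]$ with the following properties.
\begin{itemize}
\item[(a)] The union $\mathcal K$ of the $\mathcal K_\omega$ is compact, and the map $t\mapsto\omega$ is continuous on $\mathcal K$.
\item[(b)] Each $\mathcal K_\omega$ carries a probability measure $\nu_\omega$ whose lower and upper local dimensions, at every point of $\mathcal K_\omega$, are $\liminf A_j/\tau_j$ and $\limsup A_j/\tau_j$.
\item[(c)] Uniformly in $\omega$, in $t\in\mathcal K_\omega$ and in $R_j<\log n\le R_{j+1}$,
$$\log|S_ng(t)|=\max_{j_0\le l\le j}\Gamma_l(\omega)+O(j\log j),\qquad\log\log n=\tau_j+O(j).$$
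\end{itemize}
\end{proposition}

The proof occupies the rest of this section.

\subsection{The sets and the series}
Put $r_j=e^{-\tau_j}$. Generation $j_0$ consists of the single interval $[0,r_{j_0}]$. Given an interval of generation $j-1$, cut it into two halves, labelled $\omega_j=0$ and $\omega_j=1$. Cut each half into $n_j=\lceil e^{j\alpha_j}/16\rceil$ equal slots, where $\alpha_j$ is determined by the labels chosen so far. The slots have length at least $4r_j$. In the middle of each slot, place a closed interval of length $r_j$. These intervals form generation $j$.

Let $\mathcal K_\omega$ be the Cantor set obtained by following the labels $\omega$. Property (a) is clear. Let $\nu_\omega$ give the same mass to all the intervals of generation $j$ used for $\mathcal K_\omega$; this mass is $e^{-A_j+O(j)}$. A ball centered on $\mathcal K_\omega$, with radius between $r_{j+1}$ and $r_j$, contains one such interval of generation $j+1$ and meets at most three of generation $j$. This proves (b).

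Put $L_j=j^{-5}e^{\tau_j}$, and define the blocks of primes
$$\mathcal Q_j=\{q;\ L_{j-1}<\log q\le L_j\},\qquad \mathcal R_j=\{q;\ R_j<\log q\le2R_j\}.$$
By (F3), $v_j:=\sum_{\mathcal Q_j}1/q=j+O(1)$ and $\sum_{\mathcal R_j}1/q=\log2+o(1)$. For an interval $I$ of generation $j$, with center $x_I$, let
$$\ell_I=\sum_{q\in\mathcal Q_j}q^{-1/2-ix_I}q^{-s},\qquad \ell_I^*=\sum_{q\in\mathcal R_j}q^{-1/2-ix_I}q^{-s}.$$
Let $I_l$ be the ancestor of $I$ in generation $l$. With the profile given by the labels of $I$, put
$$k_l=\lfloor lc_l\rfloor,\qquad\eta_l=l^{-A}e^{l\gamma_l},$$
where $A\ge6$ will be chosen later, depending only on $p$. Define
$$W_I=\prod_{j_0<l\le j}\eta_l\,(\ell_{I_l}/v_l)^{k_l},\qquad H_I=\prod_{j_0<l\le j}\eta_l .$$
Finally,
$$g_j=\sum_{I\text{ of generation }j}W_I\,\ell_I^*,\qquad g=1+\sum_{j>j_0}g_j.$$
Since $\sum_{l\le j}k_lL_l\le R_j$, the series $g_j$ is supported on $R_j<\log m\le3R_j$. These ranges are disjoint.

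\subsection{Pointwise behavior}
Let $t\in\mathcal K_\omega$. Let $H_l$ be the value of $H_I$ for the interval $I$ of generation $l$ containing $t$, with $H_{j_0}=1$. Put $H_j^*=\max_{j_0\le l\le j}H_l$.

First let $I$ be the interval of generation $j$ that contains $t$. Expand $W_I\ell_I^*$ and evaluate it at $w_t$. The moduli of the terms add up to $(\log2+o(1))H_j$. Each term has argument at most
$$\sum_{j_0<l\le j}k_lL_lr_l+2R_jr_j\le\sum_{l>j_0}2l^{-4}+2j^{-3}\le1$$
in absolute value. Thus every partial sum has nonnegative real part and modulus at most $H_j$. The complete sum has real part at least $H_j/4$.

Next let $I'$ be another interval of generation $j$. For each term of $W_{I'}$, sum first over $q\in\mathcal R_j$ and use (F3). Every partial sum of $W_{I'}\ell_{I'}^*$ is then
$$\ll\frac{H_{I'}}{R_j|t-x_{I'}|}.$$
Group the $I'$ according to the first generation $u$ in which their ancestor $I''$ does not contain $t$. For a given label of $I''$, we have
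$$\sum_{I''}\operatorname{dist}(t,I'')^{-1}\ll un_u/r_{u-1}.$$
Also $n_l\eta_l\le l^{-A}e^l$, by (P1). Hence the intervals $I'$ contribute in total
$$\ll\frac1{R_j}\sum_{j_0<u\le j}\frac{uH_{u-1}}{r_{u-1}}\prod_{l=u}^j\big(2l^{-A}e^l\big)\ll j^{4-A}H^*_{j-1}\le j^{-2}H_{j-1}^*,$$
with absolute constants.

Consequently, if $j_0$ is large and $R_j<\log n\le R_{j+1}$, then
$$\Re S_ng(t)\ge1+\frac14\sum_{j_0<l<j}H_l-C\sum_{j_0<l\le j}l^{-2}H^*_{l-1}\ge\frac18H^*_{j-1},$$
and $|S_ng(t)|\ll jH_j^*$. Since $H_j^*\le e^jH^*_{j-1}$ and $\log H_l=\Gamma_l+O(l\log l)$, property (c) follows.

\subsection{The norm}
It remains to show that $\sum_j\|g_j\|_p<\infty$. Below, $C$ depends only on $p$, and not on $A$ or $j_0$.

In generation $j$ there are at most $2^j$ sequences of labels. Fix one of them. From now on, sums over $I$ run over the intervals carrying these labels, and Dirichlet polynomials are regarded as random variables on the torus. Put $r=p/2$ and, for $\sigma>0$,
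$$Z_j(\sigma)=\sum_{I\text{ of generation }j}|W_I|^{2\sigma},\qquad N_j(\sigma)=\big(\EE Z_j(\sigma)^{r/\sigma}\big)^{1/r}.$$

The centers $x_I$ are $r_j$-separated. By (F3) and Schur's test, the Gram matrices of the families $(\ell_I)$ and $(\ell_I^*)$ in $\mathcal H^2$ have norm at most $e^{Cj}$. Conditionally on the blocks $\mathcal Q_l$, $l\le j$, the sum $\sum_IW_I\ell_I^*$ is a linear form in the variables $z_q$, $q\in\mathcal R_j$. Khintchine's inequality therefore gives
$$\Big\|\sum_IW_I\ell_I^*\Big\|_p\le e^{Cj}N_j(1)^{1/2}.$$
So it is enough to prove that $N_j(1)$ decays faster than any exponential.

For integers $k$, we have $\EE|\ell_I|^{2k}\le k!\,v_j^k$. H\"older's inequality and Stirling's formula give, for $\sigma=r$ and for $1\le\sigma\le r$,
\begin{equation}\label{eq:mom}
\Big(n_j\,\eta_j^{2\sigma}\,\EE|\ell_I/v_j|^{2\sigma k_j}\Big)^{1/\sigma}\le m_j(\sigma):=j^{C-2A}e^{j\,e_j(\sigma)},
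\end{equation}
where
$$e_j(\sigma)=2\gamma_j+\frac{\alpha_j-\phi(\sigma c_j)}\sigma=2\gamma_j+\frac{\alpha_j}\sigma+c_j\log\frac{\sigma c_j}e .$$
We now fix $A\ge6$ at least as large as the constant $C$ in \eqref{eq:mom}. Condition (P2) says that the partial sums of $\sum_ll\,e_l(r)$ are nonpositive. Condition (P3) says that $e_l(1)\le0$.

If $\sigma\ge r$, subadditivity and the independence of the blocks give
\begin{equation}\label{eq:sub}
N_j(\sigma)\le\Big(\sum_I\EE|W_I|^{2r}\Big)^{1/r}\le\prod_{j_0<l\le j}m_l(r).
\end{equation}
When $p\le2$, this applies to $\sigma=1$. It gives $N_j(1)\le\prod_{j_0<l\le j}l^{-6}$, and we are done.

Suppose now that $p>2$, and let $\sigma<r$ be a power of $2$. Condition on the blocks $\mathcal Q_l$, $l<j$. Then
$$Z_j(\sigma)=\sum_Ib_I\,|\ell_I/v_j|^{2\sigma k_j},\qquad\text{with}\quad b_I=\eta_j^{2\sigma}|W_{I_{j-1}}|^{2\sigma}\ \text{ fixed}.$$
By \eqref{eq:mom}, its conditional mean is at most $m_j(\sigma)^\sigma Z_{j-1}(\sigma)$.

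To control the fluctuation we use the dimension-free Poincar\'e inequality on the torus,
$$\|G-\EE G\|_x\le C_x\big\||\nabla G|\big\|_x\qquad(2\le x<\infty).$$
It follows from the Gaussian case \cite[Theorem 2.2]{Pis} by a Lipschitz change of each variable. The bound on the Gram matrix gives
$$|\nabla Z_j(\sigma)|^2\le e^{Cj}\sum_Ib_I^2\,|\ell_I/v_j|^{4\sigma k_j-2}.$$
The moments of $\ell_I/v_j$ of order $O(j)$ are at most $e^{Cj}$. Take $x=\max(2,r/\sigma)$ and apply Minkowski's inequality. The conditional $L^{r/\sigma}$-norm of the fluctuation is then at most
$$e^{Cj}\Big(\sum_Ib_I^2\Big)^{1/2}\le e^{Cj}Z_{j-1}(2\sigma)^{1/2}.$$
Taking $L^{r/\sigma}$-norms in the remaining variables, and then $\sigma$-th roots, we arrive at
\begin{equation}\label{eq:rec}
N_j(\sigma)\le m_j(\sigma)N_{j-1}(\sigma)+e^{Cj}N_{j-1}(2\sigma).
\end{equation}

Start from $N_j(1)$ and iterate \eqref{eq:rec}, using \eqref{eq:sub} as soon as $\sigma\ge r$. The exponent $\sigma$ doubles at most $\log_2(2r)$ times. At each doubling we may insert the missing factor $m_l(\sigma)$ at a cost of $e^{Cj}j^{2A}$. Hence
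$$N_j(1)\le e^{Cj}j^{CA}\max\prod_{j_0<l\le j}m_l(\sigma_l),$$
where the maximum is over nonincreasing sequences $(\sigma_l)$ in $[1,r]$.

Write $1/\sigma_l=1-\vartheta_l+\vartheta_l/r$. The numbers $\vartheta_l\in[0,1]$ are nonincreasing. The function $e_l$ is convex in $1/\sigma$ and $e_l(1)\le0$, so $e_l(\sigma_l)\le\vartheta_le_l(r)$. By Abel summation and (P2), $\sum_ll\,e_l(\sigma_l)\le0$. Therefore
$$N_j(1)\le e^{Cj}j^{CA}\prod_{j_0<l\le j}l^{-6}.$$
This completes the proof of Proposition \ref{prop:constr}. \qed

\section{Multifractal series}\label{sec:end}

By Lemma \ref{lem:param}, for every $b\in[0,1/p]$, the triple
$$T(b)=\big(D(b),\,c(b),\,b\big)$$
satisfies (P1) and (P3), and it contributes zero to the sum in (P2).

\subsection{Proof of Theorem \ref{thm:main}(iii)}
For a binary sequence $\omega$, put
$$\beta_j=\frac1p\sum_{j_0<l\le j}\omega_l2^{j_0-l},\qquad\beta(\omega)=\lim_j\beta_j.$$
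Every number in $[0,1/p]$ is of the form $\beta(\omega)$. Apply Proposition \ref{prop:constr} to the family of profiles $(T(\beta_j))_{j>j_0}$, and let $g$ be the resulting series. Then $\nu_\omega$ has local dimension $D(\beta(\omega))$ everywhere on $\mathcal K_\omega$. Moreover,
\begin{equation}\label{eq:unif}
\frac{\log|S_ng(t)|}{\log\log n}\longrightarrow\beta(\omega)\qquad\text{uniformly in $\omega$ and in $t\in\mathcal K_\omega$.}
\end{equation}
So $\mathcal K_\omega\subset E(\beta(\omega),g)$, and $\dimh\mathcal K_\omega\ge D(\beta(\omega))$ by the mass distribution principle. Part (i) gives the reverse inequality, for both dimensions. \qed

\subsection{Proof of Theorem \ref{thm:main}(ii) and of Theorem \ref{thm:conv}}
Keep the same $g$, and write $\beta_*(t)=\beta(\omega)$ for $t\in\mathcal K_\omega$. This is a continuous function on $\mathcal K$. For $k\ge2$, let $\mathcal U_k$ be the set of $f\in\Hp$ for which there is $n\ge k$ such that
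$$|S_nf(t)|>(\log n)^{\beta_*(t)-1/k}\qquad\text{for all }t\in\mathcal K\text{ with }\beta_*(t)\ge2/k.$$
By compactness, $\mathcal U_k$ is open. By \eqref{eq:unif}, it contains $P+\delta g$ for every Dirichlet polynomial $P$ and every $\delta>0$. So it is dense.

Let $f\in\bigcap_k\mathcal U_k$ and $\beta=\beta(\omega)>0$. Then $\mathcal K_\omega\subset\mathcal E^-(\beta,f)$. Since $D$ is strictly decreasing, Section \ref{sec:haus} shows that $\mathcal E^-(\beta,f)\setminus E^-(\beta,f)$ is a countable union of sets of dimension less than $D(\beta)$; it is empty if $\beta=1/p$. This set is therefore $\nu_\omega$-null. Hence $\nu_\omega(E^-(\beta,f))=1$, and $\dimh E^-(\beta,f)=D(\beta)$.

The series $f$ diverges on $E^-(\beta,f)$ for every $\beta>0$, and $D(\beta)\to\kappa$ as $\beta\to0$. Together with Section \ref{sec:haus}, this proves Theorem \ref{thm:conv}. \qed

\subsection{Proof of Theorem \ref{thm:main}(iv)}
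Fix $\beta$. If $\Delta(\beta)=D(\beta)$, which is always the case for $p\le2$, then the series of part (iii) works. Otherwise $p>2$, and the maximum defining $\Delta(\beta)$ is attained at some $b>\beta$.

The idea is to let the partial sums grow at the rate $b$ most of the time. They can then afford long pauses, during which the Cantor set may branch fully for a while.

Choose integers $J_1<J_1'<J_2<J_2'<\cdots$ larger than $j_0$, with
$$\tau_{J'_k}\sim\frac b\beta\,\tau_{J_k}\qquad\text{and}\qquad J'_k/J_{k+1}\to0.$$
Let $J_k''$ be the least integer such that $\tau_{J''_k}-\tau_{J_k}\ge\kappa(\tau_{J'_k}-\tau_{J_k})$. We use a single profile, independent of $\omega$. It equals $T(b)$, except during the pauses $J_k<j\le J'_k$. There we take
$$\alpha_j=\begin{cases}1&\text{if }j\le J''_k,\\0&\text{if }j>J''_k,\end{cases}\qquad c_j=c(0),\qquad\gamma_j=\frac{\kappa-\alpha_j}2.$$

By Lemma \ref{lem:param}, $\phi(c(0))=\phi(pc(0)/2)=\kappa$. So (P1) and (P3) hold. During a pause, the $l$-th term of the sum in (P2) is $l(p/2-1)(\kappa-\alpha_l)$. By the choice of $J''_k$, the partial sums of $l(\kappa-\alpha_l)$ over a pause are nonpositive, and the complete sum is $O(J'_k)$. Hence (P2) holds as well.

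It follows that $\Gamma_{J_k}\sim b\tau_{J_k}$, that $\Gamma_j\le\Gamma_{J_k}$ during the $k$-th pause, and that $\Gamma_{J'_k}=\Gamma_{J_k}+O(J'_k)$. After the pause, $\Gamma_j$ increases again at the rate $b$. Therefore
$$\liminf_{j\to\infty}\frac1{\tau_j}\max_{l\le j}\Gamma_l=\lim_{k\to\infty}\frac{b\,\tau_{J_k}}{\tau_{J'_k}}=\beta.$$
By Proposition \ref{prop:constr}(c), $\mathcal K_\omega\subset E^+(\beta,g)$. On the other hand,
$$\lim_{k\to\infty}\frac{A_{J''_k}}{\tau_{J''_k}}=\frac{D(b)+\kappa(b/\beta-1)}{1+\kappa(b/\beta-1)}=\Delta(\beta).$$
So the upper local dimension of $\nu_\omega$ is at least $\Delta(\beta)$ everywhere on $\mathcal K_\omega$, and $\dimp\mathcal K_\omega\ge\Delta(\beta)$. Part (i) gives the reverse inequality. \qed

\subsection{An open question}
All our estimates allow a loss of $(\log n)^\veps$, so they determine dimensions but not gauge functions. For $p>2$, must the divergence set of a series in $\Hp$ have zero $\kappa_p$-dimensional Hausdorff measure? What is the exact gauge?

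\end{document}
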